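\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\vx}{\mathbf x}
\newcommand{\vzero}{\mathbf 0}
\newcommand{\comp}[1]{\mathcal C_{#1}}
\newcommand{\cond}[2]{\ensuremath{(\mathrm{#1}_{#2})}}
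\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\range}{range}

\title{On the Uniqueness of One Factor Matrix in the Canonical Polyadic
Decomposition: A Proof by an Extremal Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer gave a hierarchy of conditions under which a polyadic
decomposition of a third-order tensor is canonical and has a unique third factor
matrix. Their proof rests on Kruskal's permutation lemma and on identities for
compound matrices. We give a short, self-contained proof of the whole hierarchy.
Given two decompositions, we choose a subspace that maximizes a difference of two
column counts and pair the columns modulo this subspace. This one choice replaces
the induction and the double counting in the proof of the permutation lemma. The
argument works over every field and shows that one of the original hypotheses is
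redundant. As a by-product we prove the implication
$\cond{H}{m}\Rightarrow\cond{C}{m}$, which Domanov and De Lathauwer conjectured.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}
In what follows $\F$ is an arbitrary field. The rank of a matrix $\bA$ is written
$r_{\bA}$, its $r$-th column is $\va_r$, and $\bA_S$ is the submatrix whose
columns have indices in $S$. The $k$-rank $k_{\bA}$ is the largest $k$ for which
any $k$ columns are independent; thus $k_{\bA}\geq1$ says that no column is zero.
We write $\omega(\vd)$ for the number of nonzero entries of a vector $\vd$, and
$\bA\odot\bB$ for the Khatri-Rao product, whose columns are $\va_r\otimes\vb_r$.

\begin{definition}
A \emph{polyadic decomposition} (PD) of $\T\in\F^{I\times J\times K}$ is a
representation
\[
\T=[\bA,\bB,\bC]_R:=\sum_{r=1}^R\va_r\circ\vb_r\circ\vc_r
\]
as a sum of nonzero outer products, with \emph{factor matrices}
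$\bA\in\F^{I\times R}$, $\bB\in\F^{J\times R}$, $\bC\in\F^{K\times R}$. The
least possible $R$ is the \emph{rank} $r_{\T}$, and a PD with $r_{\T}$ terms is
\emph{canonical} (a CPD).
\end{definition}

\begin{definition}
The \emph{third factor matrix of $\T$ is unique} if the third factor matrices of
any two CPDs of $\T$ differ only by a permutation and a nonzero scaling of the
columns. The \emph{CPD is unique} if any two CPDs consist of the same terms.
\end{definition}

The problem is to recognize from $\bA$, $\bB$, $\bC$ that $r_{\T}=R$ and that the
third factor matrix is unique. For $\vd\in\F^R$ put
\[
\bM(\vd):=\bA\Diag(\vd)\bB^T=\sum_{r=1}^R d_r\,\va_r\vb_r^T .
\]
The linear combination of the frontal slices of $\T$ with coefficient vector
$\vx\in\F^K$ equals $\bM(\bC^T\vx)$. In particular, this matrix depends on $\T$
and $\vx$ only, and not on the PD.

\subsection{Literature overview}

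\subsubsection{Conditions for the uniqueness of one factor matrix}
Let $1\leq m\leq\min(I,J,R)$. The compound matrix $\comp m(\bA)$ is the matrix of
all $m\times m$ minors of $\bA$, and $\widehat{\vd}^m$ is the vector of all
products $d_{i_1}\cdots d_{i_m}$ with $i_1<\dots<i_m$, both in lexicographic
order. The following conditions are studied in \cite{PartI}.
\begin{itemize}
\item[\cond{K}{m}] Either $r_{\bA}+k_{\bB}\geq R+m$ and $k_{\bA}\geq m$, or the
same holds with $\bA$ and $\bB$ interchanged.
\item[\cond{H}{m}] $r_{\bA_S}+r_{\bB_S}-|S|\geq\min(|S|,m)$ for all nonempty
$S\subseteq\{1,\dots,R\}$.
\item[\cond{C}{m}] The columns of $\comp m(\bA)\odot\comp m(\bB)$ are independent.
\item[\cond{U}{m}] For $\vd\in\F^R$, the equation
$(\comp m(\bA)\odot\comp m(\bB))\widehat{\vd}^m=\vzero$ forces
$\widehat{\vd}^m=\vzero$.
\item[\cond{W}{m}] The implication in \cond{U}{m} holds for all
$\vd\in\range(\bC^T)$.
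\end{itemize}
Condition \cond{H}{m} goes back to Kruskal \cite{Kruskal}, and \cond{U}{2} to Jiang
and Sidiropoulos \cite{JS}. For $m=R-r_{\bC}+2$, the criterion of Guo, Miron, Brie
and Stegeman \cite{GMBS} asks that $k_{\bC}\geq1$, $\min(k_{\bA},k_{\bB})\geq m$
and $\max(r_{\bA}+k_{\bB},r_{\bB}+k_{\bA})\geq R+m$. The last two inequalities
amount to \cond{K}{m}, since $r_{\bA}+k_{\bB}\geq R+m$ forces $k_{\bB}\geq m$, and
symmetrically.

The main result of Domanov and De Lathauwer, obtained over $\mathbb R$ and
$\mathbb C$, is the following scheme. It includes Propositions 4.3 and 4.9 of
\cite{PartI} and their corollaries. The upper bound on $m$ ensures that the
compound matrices exist.

\begin{theorem}[{\cite[\S1.3 and \S4]{PartI}}]\label{th:main}
Let $\T=[\bA,\bB,\bC]_R$, $k_{\bC}\geq1$, and $m:=R-r_{\bC}+2\leq\min(I,J,R)$.
\begin{enumerate}
\item \cond{K}{m} implies \cond{C}{m} and \cond{H}{m}, and each of these implies
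\cond{U}{m}.
\item \cond{U}{m} implies that \cond{W}{m} holds, that
$\min(k_{\bA},k_{\bB})\geq m$, and that $\bA\odot\bB$ has full column rank.
\item \cond{W}{m} and $\min(k_{\bA},k_{\bB})\geq m-1$ together imply
$\cond{W}{m-1},\dots,\cond{W}{1}$.
\item If $\cond{W}{m},\dots,\cond{W}{1}$ hold and $\bA\odot\bB$ has full column
rank, then $r_{\T}=R$ and the third factor matrix of $\T$ is unique.
\end{enumerate}
\end{theorem}

\subsubsection{Known proofs}
The difficulty lies in (iv), which \cite{PartI} deduces from Kruskal's permutation
lemma \cite{Kruskal}. That lemma is quoted there without proof. It was reproved in
\cite{JS,SS}, and the shortest proof we know is Landsberg's geometric rendering of
Kruskal's argument \cite{Landsberg}, written for $k_{\bC}\geq2$. It descends from
hyperplanes to points by induction on the dimension. At each step it sums the
induction hypothesis over the subspaces of one more dimension that contain a given
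subspace, and compares two counts of the columns.

Kruskal's theorem on uniqueness of the whole CPD has proofs that avoid the lemma,
due to Rhodes \cite{Rhodes}, Lovitz and Petrov \cite{LP}, Blomenhofer and Lovitz
\cite{BL}, and Sivan \cite{Sivan}. These assume inequalities for $k$-ranks or for
ranks of sets of columns, rather than \cond{U}{m} or \cond{W}{m}. An example in
\cite[\S3]{BL} shows the obstacle to extending the method of that paper to
\cond{U}{m}. Gubkin \cite{Gubkin} showed that \cond{U}{m} and $k_{\bC}\geq2$ give
uniqueness of the whole CPD; as reported in \cite{BL}, his proof again relies on
the permutation lemma.

\subsection{Results and organization}
We work with the inequality
\begin{equation}\label{eq:rank}
r_{\bM(\vd)}\geq\min(\omega(\vd),m).
\end{equation}
Expressing \cond{U}{m} and \cond{W}{m} through ranks is not new; see
\cite[Lemma 2.8]{PartI}, \cite[\S6.1]{DL17}, and \cite{LP,Gubkin}. Our contribution
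is the proof of the following form of Theorem \ref{th:main}(iv). In it the
hypothesis on $\bA\odot\bB$ and the bound on $m$ are absent.

\begin{theorem}\label{th:core}
Let $\T=[\bA,\bB,\bC]_R$, $k_{\bC}\geq1$, and $m:=R-r_{\bC}+2$. If \eqref{eq:rank}
holds for all $\vd\in\range(\bC^T)$, then $r_{\T}=R$ and the third factor matrix of
$\T$ is unique.
\end{theorem}

The proof, in \S\ref{sec:unique}, can be read at once: it uses no lemma and no
induction. In \S\ref{sec:compound} we translate the conditions into
\eqref{eq:rank}, and in \S\ref{sec:basic} we derive parts (i)--(iii) of Theorem
\ref{th:main}. The only outside facts used for Theorem \ref{th:main} are the
Binet-Cauchy formula and Sylvester's rank inequality \cite{HJ}. Section
\ref{sec:basic} ends with the implication $\cond{H}{m}\Rightarrow\cond{C}{m}$,
which is not needed elsewhere. Section \ref{sec:overall} treats the case
$r_{\bC}=R$.

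\section{Compound matrices and ranks}\label{sec:compound}

\begin{lemma}\label{lem:translate}
Let $1\leq m\leq\min(I,J,R)$. Condition \cond{U}{m} \textup(respectively
\cond{W}{m}\textup) holds if and only if
\[
\omega(\vd)\geq m\ \Rightarrow\ r_{\bM(\vd)}\geq m
\]
for all $\vd\in\F^R$ \textup(respectively all $\vd\in\range(\bC^T)$\textup).
Hence $\cond{W}{m},\dots,\cond{W}{1}$ all hold if and only if \eqref{eq:rank}
holds on $\range(\bC^T)$.
\end{lemma}

\begin{proof}
By the Binet-Cauchy formula,
$\comp m(\bM(\vd))=\comp m(\bA)\Diag(\widehat{\vd}^m)\comp m(\bB)^T$. So the
entries of $(\comp m(\bA)\odot\comp m(\bB))\widehat{\vd}^m$ are the $m\times m$
minors of $\bM(\vd)$, and they all vanish exactly when $r_{\bM(\vd)}<m$. Also,
$\widehat{\vd}^m=\vzero$ exactly when $\omega(\vd)<m$.
\end{proof}

\section{Basic implications}\label{sec:basic}
In this section $1\leq m\leq\min(I,J,R)$. If $S$ is the support of $\vd$, then
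$\bM(\vd)=\bA_S\Diag(\vd_S)\bB_S^T$ with a nonsingular middle factor, and
Sylvester's inequality gives
\begin{equation}\label{eq:sylvester}
r_{\bM(\vd)}\geq r_{\bA_S}+r_{\bB_S}-|S|.
\end{equation}

\begin{lemma}\label{lem:UW}
Parts \textup{(ii)} and \textup{(iii)} of Theorem \ref{th:main} hold.
\end{lemma}

\begin{proof}
Let $\min(k_{\bA},k_{\bB})\geq m-1$. Then \eqref{eq:sylvester} gives
\eqref{eq:rank} whenever $\omega(\vd)\leq m-1$. By Lemma \ref{lem:translate},
\cond{W}{m} supplies \eqref{eq:rank} for the remaining $\vd\in\range(\bC^T)$. This
proves (iii).

Now assume \cond{U}{m}, which contains \cond{W}{m}. Taking for $\vd$ the indicator
vector of an $m$-element set $S$, we find that $\bA_S\bB_S^T$ has rank $m$. Thus
$\min(k_{\bA},k_{\bB})\geq m$, and as above \eqref{eq:rank} holds for all
$\vd\in\F^R$. In particular $\bM(\vd)$ is nonzero for $\vd\neq\vzero$, which means
that $\bA\odot\bB$ has full column rank.
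\end{proof}

\begin{lemma}\label{lem:KHU}
$\cond{K}{m}\Rightarrow\cond{H}{m}\Rightarrow\cond{U}{m}$, and
$\cond{C}{m}\Rightarrow\cond{U}{m}$.
\end{lemma}

\begin{proof}
(Cf.\ \cite{Kruskal} and \cite[Lemmas 3.9 and 3.10]{PartI}.) By symmetry, let
$r_{\bA}+k_{\bB}\geq R+m$ and $k_{\bA}\geq m$. If $|S|\leq k_{\bB}$, then
$r_{\bB_S}=|S|$ and $r_{\bA_S}\geq\min(|S|,m)$. If $|S|>k_{\bB}$, then
$r_{\bB_S}\geq k_{\bB}$ and $r_{\bA_S}\geq r_{\bA}-(R-|S|)$. In both cases the
inequality in \cond{H}{m} follows. Next, \cond{H}{m} and \eqref{eq:sylvester} give
\eqref{eq:rank} for all $\vd$, hence \cond{U}{m}. The last implication is
immediate from the definitions.
\end{proof}

It remains to obtain \cond{C}{m}, for which we write down a left inverse. This
condenses the proof of \cite[Lemma 3.8]{PartI}. Annihilating complementary sets of
columns in two modes is a device also used in \cite{Rhodes}.

\begin{lemma}\label{lem:inverse}
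Suppose that for every $m$-element set $S\subseteq\{1,\dots,R\}$ the complement of
$S$ can be split into sets $P$ and $Q$ such that $\bA_{S\cup P}$ and
$\bB_{S\cup Q}$ have full column rank. Then \cond{C}{m} holds. In particular,
$\cond{K}{m}\Rightarrow\cond{C}{m}$.
\end{lemma}

\begin{proof}
Given $S$, choose $\bX\in\F^{m\times I}$ and $\bY\in\F^{m\times J}$ with
$\bX\bA_S=\bY\bB_S=\mathbf I_m$, $\bX\bA_P=\mathbf O$ and $\bY\bB_Q=\mathbf O$.
By the Binet-Cauchy formula, the row vector $\comp m(\bX)\otimes\comp m(\bY)$
times the column of $\comp m(\bA)\odot\comp m(\bB)$ with index set $S'$ equals
$\det(\bX\bA_{S'})\det(\bY\bB_{S'})$. This is $1$ if $S'=S$. Otherwise $S'$ meets
$P$ or $Q$, and the product is $0$. These row vectors therefore form a left
inverse.

If $r_{\bA}+k_{\bB}\geq R+m$ and $k_{\bA}\geq m$, choose $P$ so that the columns
of $\bA_{S\cup P}$ are a basis of $\range(\bA)$, and let $Q$ be the remaining
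indices. Then $|S\cup Q|=R-r_{\bA}+m\leq k_{\bB}$, as required. The other case of
\cond{K}{m} is symmetric.
\end{proof}

Parts (i)--(iii) of Theorem \ref{th:main} are now proved. Lemma \ref{lem:inverse}
also settles a conjecture made in \cite[\S1.3]{PartI}, of which we have not seen an
earlier proof. We use Rado's theorem \cite{Rado}: from finitely many finite sets
of vectors one can select one vector each, with the selected vectors linearly
independent, provided that any $t$ of the sets together span a space of dimension
at least $t$.

\begin{proposition}\label{prop:HC}
$\cond{H}{m}\Rightarrow\cond{C}{m}$.
\end{proposition}

\begin{proof}
Let $|S|=m$. By \cond{H}{m}, $r_{\bA_S}=r_{\bB_S}=m$. For $j\notin S$ consider the
two vectors $(\va_j,\vzero)$ and $(\vzero,\vb_j)$ in
$\F^I/\range(\bA_S)\oplus\F^J/\range(\bB_S)$. If $D$ is disjoint from $S$, the
vectors with $j\in D$ span a space of dimension
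$r_{\bA_{S\cup D}}+r_{\bB_{S\cup D}}-2m$, which is at least $|D|$ by \cond{H}{m}.
Take an independent selection. Put $j$ in $P$ if $(\va_j,\vzero)$ is selected, and
in $Q$ otherwise. Then Lemma \ref{lem:inverse} applies.
\end{proof}

\section{Uniqueness of one factor matrix}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{th:core}]
Let $\T=[\bar\bA,\bar\bB,\bar\bC]_{\bar R}$ be a CPD, so that $\bar R\leq R$ and
$\bar\bC$ has no zero column. For every $\vx\in\F^K$ the matrix
$\bM(\bC^T\vx)=\bar\bA\Diag(\bar\bC^T\vx)\bar\bB^T$ has rank at most
$\omega(\bar\bC^T\vx)$. Hence, by \eqref{eq:rank},
\begin{equation}\label{eq:compare}
\min(\omega(\bC^T\vx),m)\leq\omega(\bar\bC^T\vx).
\end{equation}
In particular $\bar\bC^T\vx=\vzero$ implies $\bC^T\vx=\vzero$, so
$\range(\bC)\subseteq\range(\bar\bC)$ and $r_{\bC}\leq r_{\bar\bC}$.

Among the subspaces spanned by columns of $\bar\bC$, including $\{\vzero\}$, let
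$E$ be any one that maximizes
\[
f(E):=\#\{r:\vc_r\notin E\}-\#\{s:\bar\vc_s\notin E\}.
\]
We pair the columns of $\bar\bC$ outside $E$ with the columns of $\bC$ outside $E$
in such a way that partners are proportional modulo $E$.
\begin{enumerate}
\item \emph{Each $\bar\vc_s\notin E$ can be given its own partner.} Group the
columns outside $E$ by the line that they span in $\F^K/E$. No group has more
columns of $\bar\bC$ than of $\bC$, since otherwise adjoining one of its columns of
$\bar\bC$ to $E$ would increase $f$.

\item \emph{No $\vc_r\notin E$ is left over.} Suppose that one is. Using columns of
$\bar\bC$ only, choose a basis of $E$ and extend it to a basis of
$\range(\bar\bC)$. The expansion of $\vc_r$ involves a basis vector outside $E$.
Let $\vx^T$ take the value $1$ on this vector and $0$ on the other
$r_{\bar\bC}-1$ basis vectors. Then
\[
\omega(\bar\bC^T\vx)\leq\bar R-r_{\bar\bC}+1<m .
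\]
Since $\vx^T$ vanishes on $E$, each $\bar\vc_s$ with $\vx^T\bar\vc_s\neq0$ has a
partner, and $\vx^T$ is nonzero on that partner too. In addition
$\vx^T\vc_r\neq0$. Thus $\omega(\bar\bC^T\vx)<\omega(\bC^T\vx)$, and
\eqref{eq:compare} is violated.
\end{enumerate}
The pairing shows that the maximum of $f$ is $0$. But
$f(\{\vzero\})=R-\bar R\geq0$. Therefore $\bar R=R$, and $\{\vzero\}$ is itself a
maximizer. The pairing for $E=\{\vzero\}$ says that $\bar\bC$ and $\bC$ agree up to
permutation and scaling of the columns.
\end{proof}

By Lemma \ref{lem:translate}, Theorem \ref{th:core} contains part (iv) of Theorem
\ref{th:main}. The proof of Theorem \ref{th:main} is complete.

\begin{remark}
The assumption on $\bA\odot\bB$ was not used, so it can be deleted from
\cite[Proposition 4.9 and Corollary 4.10]{PartI}. Moreover, \cond{H}{m} gives
\eqref{eq:rank} through \eqref{eq:sylvester} for every $m$. Kruskal's criterion
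based on \cond{H}{m} thus follows with no upper bound on $m$.
\end{remark}

\begin{remark}
The same lines prove the permutation lemma: if $\bar R\leq R$, $k_{\bC}\geq1$, and
$\omega(\bC^T\vx)\leq\omega(\bar\bC^T\vx)$ whenever
$\omega(\bar\bC^T\vx)\leq\bar R-r_{\bar\bC}+1$, then $\bar R=R$ and the matrices
agree up to permutation and scaling of the columns. Indeed, this hypothesis gives
the inclusion of ranges and the contradiction in (ii), while a zero column of
$\bar\bC$ would make $f(\{\vzero\})$ positive. Testing against hyperplanes spanned
by columns of $\bar\bC$ and grouping columns modulo a subspace are Kruskal's ideas.
What we believe to be new is the maximization of $f$ and the pairing it produces.
\end{remark}

\section{Overall CPD uniqueness}\label{sec:overall}
For $r_{\bC}=R$ we recover the characterization of Jiang and Sidiropoulos
\cite{JS}. The passage from $\bC$ to the whole CPD is as in \cite[\S5]{PartI}, and
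the argument for necessity is the standard one.

\begin{corollary}
Let $\T=[\bA,\bB,\bC]_R$, $r_{\bC}=R$, and $\min(I,J,R)\geq2$. Then \cond{U}{2}
holds if and only if $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{corollary}

\begin{proof}
Assume \cond{U}{2}. By Theorem \ref{th:main}, $r_{\T}=R$ and every CPD can be
written as $[\bar\bA,\bar\bB,\bC]_R$. As the columns of $\bC$ are independent,
$\bar\va_r\bar\vb_r^T=\va_r\vb_r^T$ for all $r$.

If \cond{U}{2} fails, then after reordering the terms there is a $\vd$ with
$d_1=1$, $d_2\neq0$ and $r_{\bM(\vd)}\leq1$. Then
\[
\T=\bM(\vd)\circ\vc_1+\sum_{r=2}^R\va_r\circ\vb_r\circ(\vc_r-d_r\vc_1)
\]
yields a PD with at most $R$ terms in which $\vc_2-d_2\vc_1$ is proportional to no
column of $\bC$.
\end{proof}

\section{Conclusion}
Every condition in the hierarchy of \cite{PartI} leads to the rank inequality
\eqref{eq:rank} on $\range(\bC^T)$, and one extremal choice turns this inequality
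into uniqueness of the third factor matrix. By Proposition \ref{prop:HC} the two
branches of the hierarchy merge into the chain
$\cond{K}{m}\Rightarrow\cond{H}{m}\Rightarrow\cond{C}{m}\Rightarrow\cond{U}{m}
\Rightarrow\cond{W}{m}$.

\end{document}
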